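\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{rem}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{result}{Theorem}
\newtheorem{rescor}[result]{Corollary}
\renewcommand{\theresult}{\Alph{result}}
\makeatletter
\let\c@equation\c@definition
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
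\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tM}{\widetilde{M}}

\title{Integral Gassmann triples from norms in the Burnside ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite groups occur as point stabilizers in non-trivial integral Gassmann triples, that is, in pairs of non-isomorphic transitive $G$-sets with isomorphic permutation lattices. They are exactly the groups that are not cyclic modulo any prime. The group $G$ can be chosen solvable whenever the stabilizer is, so such triples exist in solvable groups and in groups of odd order. The two stabilizers need not be isomorphic, which answers a question of Prasad, and we characterize the possible pairs up to passing to direct squares. The construction combines norms in the Burnside ring, controlled through their marks, with strong approximation. As an application, we obtain integrally equivalent number fields that are not locally isomorphic.
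\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Two subgroups $H, H' \leq G$ are \emph{integrally equivalent} if there is an isomorphism of $\Z G$-modules
\begin{equation} \label{eq integral}
\Z[G/H] \cong \Z[G/H'].
\end{equation}
One then calls $(G,H,H')$ an \emph{integral Gassmann triple}, and the triple is \emph{non-trivial} if $H$ and $H'$ are not conjugate. With $\Q$ in place of $\Z$, non-trivial triples are plentiful; they account for number fields with equal zeta functions \cite{Per} and give isospectral manifolds \cite{Sun}. If the two modules become isomorphic over $\Z_p$ for every prime $p$, we say that $H$ and $H'$ are \emph{locally equivalent}. By a theorem of Conlon, this is a condition on the marks of the element $[G/H]-[G/H']$ of the Burnside ring $A(G)$. The passage from local equivalence to (\ref{eq integral}) is obstructed by a class group.

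Scott \cite{Sco} showed that the two conjugacy classes of subgroups $A_5$ of $\mathrm{PSL}_2(\F_{29})$ are integrally equivalent. Prasad \cite{Pra} used this to construct non-isomorphic number fields with isomorphic idele class groups and non-isomorphic curves with isomorphic Jacobians; further geometric applications are given in \cite{AKMS}. To our knowledge, all non-trivial integral triples in the literature are derived from Scott's by products, induction and inflation. Local equivalence is better understood, through work of Guralnick--Weiss \cite{GW} and Sutherland \cite{Sut}. In particular, Sutherland found locally equivalent subgroups that are not integrally equivalent, others that are not isomorphic, and others that define number fields with different completions. This leaves the following questions.

\begin{question}[Group-theoretic formulation] \label{Q groups}
Which finite groups occur as $H$ in a non-trivial integral Gassmann triple $(G,H,H')$? Can $G$ be solvable? Must $H$ and $H'$ be isomorphic?
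\end{question}

The last of these is asked in \cite{Pra}. Two number fields are \emph{integrally equivalent} if they are the fixed fields of integrally equivalent subgroups in a finite Galois extension of $\Q$.

\begin{question}[Arithmetic formulation] \label{Q fields}
Are integrally equivalent number fields $K$ and $K'$ locally isomorphic, i.e., is $\Q_p \otimes K \cong \Q_p \otimes K'$ for all primes $p$?
\end{question}

We answer both questions.

\subsection{Statement of algebraic results}
A finite group is \emph{cyclic modulo $p$} if it has a normal $p$-subgroup with cyclic quotient, and \emph{hypo-elementary} if this holds for some prime $p$. A more precise form of our first result appears as Theorem~\ref{thm main}.

\begin{result} \label{Thm A}
A finite group $D$ is isomorphic to the subgroup $H$ of a non-trivial integral Gassmann triple $(G,H,H')$ if and only if $D$ is not hypo-elementary. In that case one can take
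\[ G = V \rtimes (P \times D), \]
where $V$ is abelian, $P$ is an $r$-group for any prescribed odd prime $r$, and $H$ and $H'$ are core-free complements of $V \rtimes P$.
\end{result}

The ``only if'' part is a well-known consequence of Conlon's theorem. For the converse we use a standard formula that also appears in work of B\"ohme \cite[Section~4.2]{Boe}, who decides on marks whether a norm is compatible with an idempotent of the Burnside ring. The fixed points of a norm form a product over double cosets. A single double coset can therefore settle the outcome, and the question becomes one about containment of subgroups. We use this to design $G$-sets. Norms from the maximal subgroups of $D$ yield transitive sets whose marks agree at every subgroup that does not map onto $D$, and these sets are locally equivalent. A second norm, Theorem~\ref{Thm D} below, removes the class group obstruction.

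The next two statements are proved as Corollary~\ref{cor solvable} and Corollary~\ref{cor noniso}.

\begin{rescor} \label{Cor B}
For any two distinct primes $p$ and $q$, there is a non-trivial integral Gassmann triple in an abelian-by-nilpotent group of order $p^aq^b$. There is none in a nilpotent group.
\end{rescor}

\begin{rescor} \label{Cor C}
There is a solvable group of odd order with core-free subgroups that are integrally equivalent but not isomorphic.
\end{rescor}

The removal of the obstruction works for any pair of locally equivalent subgroups. It rests on Eichler's strong approximation theorem, applied as in Jacobinski's theory of genera \cite{Jac}.

\begin{result}[see Theorem~\ref{thm words}] \label{Thm D}
Let $H_0, H_1 \leq G$ be locally equivalent and not conjugate. Then the subgroups
\[ H_1 \times H_1 \times H_0 \times H_0 \times H_0 \quad \text{and} \quad H_1 \times H_0 \times H_1 \times H_0 \times H_0 \]
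of $G \wr C_5$ are integrally equivalent and not conjugate.
\end{result}

A variant of the argument shows how far apart the two stabilizers can be.

\begin{result}[see Theorem~\ref{thm pairs}] \label{Thm E}
For finite groups $H$ and $H'$, the following are equivalent:
\begin{enumerate}[i)]
\item They have the same number of subgroups of each hypo-elementary isomorphism type.
\item The groups $H \times H$ and $H' \times H'$ embed in a finite group as integrally equivalent subgroups.
\item For some $k \geq 1$, the groups $H^k$ and $(H')^k$ embed in a finite group as integrally equivalent subgroups.
\end{enumerate}
\end{result}

We do not know whether ii) holds with $H$ and $H'$ in place of their squares.

\subsection{Statement of arithmetic results}
The answer to Question~\ref{Q fields} is negative. Corollary~\ref{cor fields} identifies the decomposition groups for which it can fail, and contains the following case.

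\begin{rescor} \label{Cor F}
There are integrally equivalent number fields $K$ and $K'$ such that $\Q_7$ is a completion of $K$ but not of $K'$.
\end{rescor}

\subsection{Examples}
Section~\ref{section:examples} works out Theorem~\ref{Thm A} for the smallest possible stabilizer, the dihedral group of order $12$, and Theorem~\ref{Thm E} for two groups of order $48$.

\subsection{Applications to Dress's idempotents}
The difference $[G/H]-[G/H']$ of an integral triple can lie in the summand of $A(G)$ belonging to any prescribed perfect group (Corollary~\ref{cor dress}). In particular, integral equivalence does not imply solvable equivalence in the sense of \cite{Sut}.

\medskip
\textbf{Organization:} Section~\ref{section:prelim} collects what we need about marks, norms and lattices. Section~\ref{section:local} constructs locally equivalent complements. The algebraic results are proved in Section~\ref{section:results}. Examples follow in Section~\ref{section:examples} and applications in Section~\ref{section:applications}.

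\section{Preliminaries} \label{section:prelim}
The material of this section is standard. All groups and $G$-sets are finite, except for groups of units and ideles and absolute Galois groups.

\subsection{Marks and norms}
The \emph{mark} of a $G$-set $X$ at a subgroup $L \leq G$ is $\phi^L(X) = |X^L|$. Marks are additive and multiplicative, and together they determine $X$ up to isomorphism. For an orbit we have
\begin{equation} \label{eq marks}
\phi^L(G/H) = \frac{|N_G(L)|}{|H|} \cdot \#\{ \text{conjugates of $L$ contained in $H$} \}.
\end{equation}
In particular, two subgroups $H, H'$ of the same order are conjugate if and only if $\phi^{H'}(G/H) \neq 0$.

For $K \leq G$, the \emph{norm} of a $K$-set $Z$ is the coinduced set $N_K^G(Z) = \Map_K(G,Z)$, with action $(gf)(x) = f(xg)$. It induces the multiplicative transfer of the Burnside ring \cite{Tam}. The following formula is the basic tool of \cite[Section~4.2]{Boe}; see also \cite[Lemma~2.2]{Oda}.

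\begin{lemma} \label{lemma norm}
For $L \leq G$, evaluation at double coset representatives is a bijection
\[ N_K^G(Z)^L \cong \prod_{g \in K \backslash G / L} Z^{K \cap gLg^{-1}}. \]
\end{lemma}

\begin{proof}
An $L$-fixed point is a $K$-map $G/L \to Z$, and the $K$-orbit of $gL$ has stabilizer $K \cap gLg^{-1}$.
\end{proof}

\subsection{Permutation lattices}
Subgroups and quotients of hypo-elementary groups are hypo-elementary.

\begin{thm}[Conlon \cite{Con}; see \cite{CR}, \S81] \label{thm conlon}
Let $X$ and $Y$ be $G$-sets and let $p$ be a prime. Then $\Z_p[X] \cong \Z_p[Y]$ as $\Z_pG$-modules if and only if $\phi^L(X) = \phi^L(Y)$ for all subgroups $L \leq G$ that are cyclic modulo $p$.
\end{thm}

Thus $H$ and $H'$ are locally equivalent if and only if $G/H$ and $G/H'$ have the same marks at all hypo-elementary subgroups. Such subgroups have the same order. Integral equivalence is preserved when $G$ is embedded in a larger group, by induction of modules. It is also preserved by taking preimages under a surjection onto $G$, by inflation.

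\subsection{Ideles and strong approximation} \label{subsection:ideles}
Let $\Lambda$ be a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra $B$. A subscript $\ell$ denotes completion at the prime $\ell$. The group $J(B)$ of finite ideles is the restricted product of the $B_\ell^\times$ with respect to the $\Lambda_\ell^\times$. It contains $B^\times$ diagonally and $\widehat{\Lambda}^\times = \prod_\ell \Lambda_\ell^\times$ as an open subgroup.

Let $J^1(B)$ be the subgroup of ideles all of whose components have reduced norm one. An element of $B_\ell$ has reduced norm one if and only if it has determinant one in every finite-dimensional representation over $\overline{\Q}_\ell$. Hence $J^1(B)$ is normal in $J(B)$ with abelian quotient, and a unital homomorphism $A \to B$ of semisimple algebras maps $J^1(A)$ into $J^1(B)$.

We say that $B$ satisfies the \emph{Eichler condition} if none of its simple factors is a totally definite quaternion algebra.

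\begin{thm}[Eichler \cite{Eic}; see \cite{PR}, Thm.~7.12] \label{thm eichler}
If $B$ satisfies the Eichler condition, then $B^\times \cap J^1(B)$ is dense in $J^1(B)$.
\end{thm}

Suppose that $M$ is a $\Z G$-lattice with a unital ring map $\Lambda \to \End_{\Z G}(M)$. For $\beta \in J(B)$, let $\beta M$ be the unique lattice in $\Q \otimes M$ whose completion at each $\ell$ is $\beta_\ell M_\ell$. The same formula defines an action of $J(B)$ on the set of all $G$-stable full lattices in $\Q \otimes M$. The subgroup $\widehat{\Lambda}^\times$ fixes $M$, and $B^\times$ preserves isomorphism classes.

\begin{lemma} \label{lemma idele}
Let $M, M'$ be $\Z G$-lattices with $M_\ell \cong M'_\ell$ for all $\ell$, and let $A = \End_{\Q G}(\Q \otimes M)$. Then $M' \cong \alpha M$ for some $\alpha \in J(A)$.
\end{lemma}

\begin{proof}
By the Noether--Deuring theorem we may regard $M'$ as a full lattice in $\Q \otimes M$. Then $M'_\ell = M_\ell$ for almost all $\ell$, and there we put $\alpha_\ell = 1$. At each remaining prime, an isomorphism $M_\ell \to M'_\ell$ extends to an element $\alpha_\ell \in A_\ell^\times$.
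\end{proof}

\begin{lemma} \label{lemma approximation}
Let $\Lambda$ act on $M$ as above, and assume that $B$ satisfies the Eichler condition. If $\beta, \beta' \in J(B)$ satisfy $\beta' \equiv b \beta u$ modulo $J^1(B)$ for some $b \in B^\times$ and $u \in \widehat{\Lambda}^\times$, then $\beta' M \cong \beta M$.
\end{lemma}

\begin{proof}
Put $\delta = b\beta u$, so that $\delta M = b(\beta M) \cong \beta M$. Write $\beta' = \gamma\delta$ with $\gamma \in J^1(B)$. The subgroup $J^1(B) \cap \delta \widehat{\Lambda}^\times \delta^{-1}$ is open in $J^1(B)$ and fixes $\delta M$. By Theorem~\ref{thm eichler}, we have $\gamma = b'x$ with $b' \in B^\times$ and $x$ in this subgroup. Hence $\beta' M = b'(\delta M) \cong \delta M$.
\end{proof}

\section{Locally equivalent complements} \label{section:local}
Let $D$ be a non-trivial group. We construct an extension of $D$ with non-conjugate complements that cannot be distinguished over any proper subgroup of $D$.

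\subsection{Level sets in a norm}
Let $K < D$ be a proper subgroup and let $p$ be a prime dividing $[D:K]$. Give $\F_p$ the trivial $K$-action and consider
\[ R_K = N_K^D(\F_p) = \Map(K \backslash D, \F_p). \]
Summing the values of a function gives a $D$-invariant linear map $\sigma \colon R_K \to \F_p$. Put
\[ V_K = \sigma^{-1}(0), \qquad T_K = \sigma^{-1}(1). \]

\begin{lemma} \label{lemma level}
If $L \leq D$ is contained in a conjugate of $K$, then $T_K^L \neq \emptyset$. On the other hand, $T_K^D = \emptyset$.
\end{lemma}

\begin{proof}
For any $L \leq D$, Lemma~\ref{lemma norm} identifies $R_K^L$ with the product of copies of $\F_p$ indexed by $K \backslash D/L$. Under this identification,
\[ \sigma\big((x_g)_g\big) = \sum_{g \in K \backslash D/L} [L : L \cap g^{-1}Kg] \, x_g . \]
So $T_K^L$ is non-empty if and only if one of these indices is prime to $p$. If $L$ lies in a conjugate of $K$, one index equals $1$. If $L = D$, the only index is $[D:K]$.
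\end{proof}

\subsection{The construction}
Fix a prime $r$ and write $C = \Z/r$.

\begin{prop} \label{prop local}
There is a group $G_0 = V_0 \rtimes (U \times D)$, with projection $\pi \colon G_0 \to D$, and there are complements $D_s$, $s \in C$, of $\ker \pi$ such that:
\begin{enumerate}[i)]
\item $V_0$ is abelian, every prime divisor of $|V_0|$ divides $|D|$, and $U$ is an elementary abelian $r$-group.
\item If $L \leq G_0$ and $\pi(L) \neq D$, then $\phi^L(G_0/D_s)$ does not depend on $s$.
\item The subgroups $D_s$ are pairwise non-conjugate.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the group and the sets.} Let $K_1, \dots, K_m$ represent the conjugacy classes of maximal subgroups of $D$. For each $i$ choose a prime dividing $[D:K_i]$, and write $R_i, V_i, T_i$ for $R_{K_i}, V_{K_i}, T_{K_i}$. Put
\[ V_0 = \prod_{i=1}^m \Map(C,V_i) \ \subseteq \ R = \prod_{i=1}^m \Map(C,R_i). \]
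The group $D$ acts on these through the values. The group $C^m$ acts by translating the argument in each factor, and the two actions commute. Let $U \leq C^m$ be the subgroup of tuples with sum zero, and let $G_0 = V_0 \rtimes (U \times D)$. It acts on $R$, with $V_0$ acting by translations. Part i) is clear.

For $c \in C$, let $Y_{i,c}$ be the set of functions $y \colon C \to R_i$ with $y(c) \in T_i$ and $y(c') \in V_i$ for all $c' \neq c$. For $j \in C^m$ and $s \in C$, put
\[ Y_j = \prod_{i=1}^m Y_{i,j_i}, \qquad X_s = \coprod_{j_1 + \dots + j_m = s} Y_j \ \subseteq R. \]
Each $Y_j$ is a $D$-stable coset of $V_0$, and $u \in U$ maps $Y_j$ onto $Y_{j+u}$. Therefore $X_s$ is a $G_0$-set on which $\ker\pi = V_0 \rtimes U$ acts simply transitively. Its point stabilizers are complements of $\ker\pi$, and we let $D_s$ be one of them.

\emph{Step 2: proof of} ii). If $L$ has non-trivial image in $U$, it stabilizes none of the $Y_j$, and all the marks are zero. Otherwise $L \leq V_0 \rtimes D$ acts on each $Y_{i,c}$, and
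\[ \phi^L(X_s) = \sum_{j_1 + \dots + j_m = s} \ \prod_{i=1}^m \phi^L(Y_{i,j_i}). \]
Since $\pi(L) \neq D$, it lies in a conjugate of some $K_h$. By Lemma~\ref{lemma level}, it fixes a point $x \in T_h$. Adding $x$ to the value at $c$ is an $L$-equivariant bijection $\Map(C,V_h) \to Y_{h,c}$. So $\phi^L(Y_{h,c})$ is a number $n_h$ that does not depend on $c$. The coordinates $j_i$ with $i \neq h$ can be chosen freely and determine $j_h$, whence
\[ \phi^L(X_s) = n_h \prod_{i \neq h} \ \sum_{c \in C} \phi^L(Y_{i,c}). \]
The right hand side does not involve $s$.

\emph{Step 3: proof of} iii). Choose $j$ with sum $s$, and a point $y \in Y_j$ with $y_i(c) = 0$ whenever $c \neq j_i$. After conjugating, $D_s$ is the stabilizer of $y$, that is,
\[ D_s = \{ (y - dy, d) \mid d \in D \} \leq V_0 \rtimes D. \]
Let $j' \neq j$, say $j'_i \neq j_i$. The entry of $y - dy$ in position $(i,j'_i)$ is zero. Hence the map $Y_{j'} \to T_i$, $y' \mapsto y'_i(j'_i)$, is equivariant along $\pi \colon D_s \to D$. As $T_i^D = \emptyset$, the group $D_s$ has no fixed point in $Y_{j'}$. Thus it has none in $X_{s'}$ for $s' \neq s$.
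\end{proof}

\begin{cor} \label{cor local}
If $D$ is not hypo-elementary, then the subgroups $D_s \leq G_0$ are pairwise locally equivalent.
\end{cor}

\begin{proof}
No hypo-elementary subgroup of $G_0$ maps onto $D$. Apply Proposition~\ref{prop local}~ii) and Theorem~\ref{thm conlon}.
\end{proof}

\section{Integral equivalence} \label{section:results}

\subsection{Theorem A and consequences}
Here is the full form of Theorem~\ref{Thm A}.

\begin{thm} \label{thm main}
Let $D$ be a finite group. If $D$ is hypo-elementary, then every integral Gassmann triple $(G,H,H')$ with $H \cong D$ is trivial.

Suppose that $D$ is not hypo-elementary, let $r$ be an odd prime and let $n \geq 2$. Then there is a group $G = V \rtimes (P \times D)$ with core-free complements $H_1, \dots, H_n$ of $V \rtimes P$ such that:
\begin{enumerate}[i)]
\item $V$ is abelian, every prime divisor of $|V|$ divides $|D|$, and $P$ is an $r$-group.
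\item The subgroups $H_a$ are pairwise integrally equivalent and pairwise non-conjugate.
\item If $L \leq G$ is not conjugate to any $H_a$, then $\phi^L(G/H_1) = \dots = \phi^L(G/H_n)$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{subsection:proof}. We first deduce Corollary~\ref{Cor B} and Corollary~\ref{Cor C}.

\begin{cor} \label{cor solvable}
For distinct primes $p$ and $q$, some abelian-by-nilpotent group of order $p^aq^b$ contains a non-trivial integral Gassmann triple. No nilpotent group does.
\end{cor}

\begin{proof}
The group $D = C_{pq} \times C_{pq}$ has two non-cyclic Sylow subgroups, so it is not hypo-elementary. Apply Theorem~\ref{thm main} with $r$ an odd prime among $p$ and $q$.

Now let $G$ be nilpotent and let $H, H'$ be integrally equivalent. For each prime $\ell$, the Sylow $\ell$-subgroup of $H$ has a fixed point in $G/H'$ by Theorem~\ref{thm conlon}. It is therefore conjugate to the Sylow $\ell$-subgroup of $H'$, and the conjugating element can be taken in the Sylow $\ell$-subgroup of $G$. The product of these elements conjugates $H$ to $H'$.
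\end{proof}

\begin{cor} \label{cor noniso}
Some solvable group of odd order has core-free subgroups that are integrally equivalent but not isomorphic.
\end{cor}

\begin{proof}
Let $(G,H,H')$ be a non-trivial integral triple with $G$ solvable of odd order, and put $X = G/H$. Choose odd primes $q$ and $s$ not dividing $|G|$ with $q \equiv 1 \bmod s$, and let $S = C_q \rtimes C_s$ be non-abelian. The subgroups $S^X \rtimes H$ and $S^X \rtimes H'$ of $G_1 = S^X \rtimes G$ are integrally equivalent by inflation.

A normal subgroup of order $q$ in either of them is a line in the normal Sylow subgroup $C_q^X$ that is stable under $C_s^X$. The coordinate lines afford distinct characters of $C_s^X$, so it is the coordinate line at a point of $X$. That line is normal exactly when the point is fixed by $H$, respectively $H'$. Since $X^H \neq \emptyset$ and $X^{H'} = \emptyset$, the two groups are not isomorphic. They become core-free when $G_1$ is embedded as the first factor of the base group of $G_1 \wr C_3$.
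\end{proof}

\begin{rem}
The last argument applies to any non-trivial triple, including Scott's. Theorem~\ref{thm main} is needed only to obtain a solvable group of odd order.
\end{rem}

\subsection{Words and the proof of Theorem D} \label{subsection:words}
Let $\pi \colon G \to D$ be a surjective homomorphism, where $D$ may be trivial. Let $(H_a)_{a \in I}$ be a finite family of subgroups of $G$ with $\pi(H_a) = D$, and put $X_a = G/H_a$. For $k \geq 2$, define
\[ G^{[k]} = \{ (g_1, \dots, g_k) \in G^k \mid \pi(g_1) = \dots = \pi(g_k) \}, \qquad W = G^{[k]} \rtimes C_k, \]
where a generator $t$ of $C_k$ shifts the coordinates cyclically. For a \emph{word} $w = (w_1, \dots, w_k) \in I^k$, put
\[ H_w = G^{[k]} \cap (H_{w_1} \times \dots \times H_{w_k}), \qquad X_w = X_{w_1} \times \dots \times X_{w_k}. \]
The kernel of $\pi$ is transitive on each $X_a$. So $X_w$ is a transitive $G^{[k]}$-set with stabilizer $H_w$, and $W/H_w$ is induced from it.

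These sets arise from a norm. If $G^{[k]}$ acts on $X = \coprod_a X_a$ through the first projection, then $N_{G^{[k]}}^W(X) = X^k$ is the union of the $X_w$. For a word $w$ with $k$ distinct rotations, $W/H_w$ is the orbit containing $X_w$.

\begin{lemma} \label{lemma word marks}
Let $L \leq W$. If $L \not\leq G^{[k]}$, then $\phi^L(W/H_w) = 0$. Otherwise
\[ \phi^L(W/H_w) = \sum_{e \in \Z/k} \ \prod_{i \in \Z/k} \phi^{\pr_i(L)}(X_{w_{i+e}}). \]
\end{lemma}

\begin{proof}
The subgroup $G^{[k]}$ is normal in $W$ and contains $H_w$, which gives the first claim. The restriction of $W/H_w$ to $G^{[k]}$ is the disjoint union of the sets $X_v$, where $v$ runs through the $k$ rotations of $w$, counted with multiplicity.
\end{proof}

Assume from now on that the $H_a$ are pairwise locally equivalent. Let $M$ be one of the lattices $\Z[X_a]$, and put $E = \End_{\Z G}(M)$ and $A = \Q \otimes E$. By Lemma~\ref{lemma idele}, we can choose ideles $\alpha_a \in J(A)$ with $\Z[X_a] \cong \alpha_a M$. Form the skew group rings
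\[ \Lambda = E^{\otimes k} \rtimes C_k, \qquad B = A^{\otimes k} \rtimes C_k \]
for the cyclic shift of the tensor factors. The algebra $B$ is semisimple and $\Lambda$ is an order in it. Let $\iota \colon A \to B$ be the inclusion of the first tensor factor.

\begin{lemma} \label{lemma action}
The order $\Lambda$ acts by $W$-endomorphisms on the lattice $\tM = \Z W \otimes_{\Z G^{[k]}} M^{\otimes k}$. For each word $w$, the idele $\alpha_w = \alpha_{w_1} \otimes \dots \otimes \alpha_{w_k} \in J(B)$ satisfies
\[ \Z[W/H_w] \cong \alpha_w \tM \qquad \text{and} \qquad \alpha_w \equiv \iota(\alpha_{w_1} \cdots \alpha_{w_k}) \mod J^1(B). \]
\end{lemma}

\begin{proof}
The action of $G^{[k]}$ on $M^{\otimes k}$ extends to $W$, with $t$ shifting the factors. For $g \in W$, $x \in M^{\otimes k}$ and $f \in E^{\otimes k}$, define
\[ f(g \otimes x) = g \otimes f(x), \qquad \tau(g \otimes x) = gt^{-1} \otimes tx. \]
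The map $\tau$ is well defined, because for $h \in G^{[k]}$ we have
\[ ght^{-1} \otimes tx = gt^{-1} \otimes (tht^{-1})tx = gt^{-1} \otimes thx. \]
Both maps are $W$-linear. Moreover $\tau^k = 1$, and $\tau f \tau^{-1}$ is the cyclic shift of $f$. This defines the action of $\Lambda$.

Comparing completions shows that $\alpha_w \tM$ is induced from $\alpha_{w_1}M \otimes \dots \otimes \alpha_{w_k}M \cong \Z[X_w]$. This gives the isomorphism. Finally, $\alpha_w$ is the product over $i$ of conjugates of $\iota(\alpha_{w_i})$ by elements of $C_k \leq B^\times$. The congruence follows because $J(B)/J^1(B)$ is abelian.
\end{proof}

\begin{lemma} \label{lemma eichler}
The algebra $B$ satisfies the Eichler condition in each of the following cases:
\begin{enumerate}[i)]
\item $k \geq 3$ is odd.
\item $k = 2$ and $A$ is a product of matrix algebras over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
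\emph{i):} A quaternion factor of $B$ would give a simple $(\C \otimes B)$-module $S$ of dimension $2$. The group $C_k$ permutes the isotypic components of $S$ over $(\C \otimes A)^{\otimes k}$ transitively. Their number is odd and at most $2$, so there is only one. Its type $S_1 \otimes \dots \otimes S_k$ is invariant under the shift, so all the $S_i$ are isomorphic. Now $(\dim S_1)^k \leq 2$ forces $\dim S_1 = 1$. Hence $A^{\otimes k}$ acts by scalars, and $S$ is a simple $\C C_k$-module. This contradicts $\dim S = 2$.

\emph{ii):} Write $A = \prod_a A_a$ with $A_a$ a matrix algebra over $\Q$. Two distinct factors contribute the $2 \times 2$ matrices over $A_a \otimes A_b$ to $B$. On $A_a \otimes A_a$ the flip is conjugation by an element of square one, so this factor contributes $A_a \otimes A_a \otimes \Q C_2$. Thus $B$ is a product of matrix algebras over $\Q$.
\end{proof}

The case $D = 1$ and $k = 5$ of the next result is Theorem~\ref{Thm D}.

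\begin{thm} \label{thm words}
Let the subgroups $H_a$ be pairwise locally equivalent, let $k \geq 3$ be odd, and let $v, w \in I^k$.
\begin{enumerate}[i)]
\item If $v$ is a rearrangement of $w$, then $H_v$ and $H_w$ are integrally equivalent in $W$.
\item If the $H_a$ are pairwise non-conjugate, then $H_v$ and $H_w$ are conjugate in $W$ if and only if $v$ is a rotation of $w$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{i):} Since $J(B)/J^1(B)$ is abelian, Lemma~\ref{lemma action} gives $\alpha_v \equiv \alpha_w$ modulo $J^1(B)$. By Lemma~\ref{lemma eichler} and Lemma~\ref{lemma approximation}, we obtain $\alpha_v \tM \cong \alpha_w \tM$.

\emph{ii):} All the $H_a$ have the same order, so $\phi^{H_b}(X_a) \neq 0$ if and only if $a = b$. They all map onto $D$, so $\pr_i(H_v) = H_{v_i}$. By Lemma~\ref{lemma word marks}, the mark of $W/H_w$ at $H_v$ is non-zero if and only if $v$ is a rotation of $w$. The sets $X_v$ and $X_w$ have the same size, so $|H_v| = |H_w|$, and the claim follows.
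\end{proof}

\subsection{The proof of Theorem A} \label{subsection:proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
If $H$ is hypo-elementary and integrally equivalent to $H'$, then Theorem~\ref{thm conlon} gives $\phi^H(G/H') = \phi^H(G/H) \neq 0$. As the two subgroups have the same order, they are conjugate.

Now let $D$ be not hypo-elementary. Take $\pi \colon G_0 \to D$ and the complements $D_s$, $s \in \Z/r$, from Proposition~\ref{prop local}. They are pairwise non-conjugate, and they are locally equivalent by Corollary~\ref{cor local}. Choose a power $k$ of $r$ with $k \geq 2n+1$, and apply Section~\ref{subsection:words} to this family. The resulting group is
\[ W = G_0^{[k]} \rtimes C_k = V_0^k \rtimes (P \times D), \qquad P = U \wr C_k, \]
and $P$ is an $r$-group. We also write $\pi$ for the projection $W \to D$.

For $1 \leq a \leq n$, consider the word with the letter $1$ in positions $1$ and $1+a$ and the letter $0$ elsewhere. Let $H_a \leq W$ be the subgroup attached to it. Each $D_s$ maps isomorphically to $D$, hence so does $H_a$. The $n$ words are rearrangements of each other. No two of them are rotations of each other, since the cyclic distance between the two letters $1$ is $a$. By Theorem~\ref{thm words}, the $H_a$ are pairwise integrally equivalent and non-conjugate in $W$. Lemma~\ref{lemma word marks} and Proposition~\ref{prop local}~ii) show that
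\begin{equation} \label{eq agree}
\phi^L(W/H_a) \text{ does not depend on $a$ whenever } \pi(L) \neq D.
\end{equation}

It remains to make the subgroups core-free. Let $p$ divide $|D|$, let $W$ act on $V' = \F_p D$ through $\pi$, and put
\[ G = V' \rtimes W = (V' \times V_0^k) \rtimes (P \times D). \]
Then i) holds. The $H_a$ remain integrally equivalent in $G$, and they remain non-conjugate because their images in $G/V' = W$ are. So ii) holds. A normal subgroup of $G$ contained in $H_a$ meets $V'$ trivially and therefore centralizes $V'$. It is trivial, since $H_a \cong D$ acts faithfully on $V'$.

Finally, $G/H_a \cong G/W \times W/H_a$ as $G$-sets, where $G$ acts on the second factor through $G/V'$. So (\ref{eq agree}) holds for $G$ as well. Suppose that $L \leq G$ is not conjugate to any $H_a$. Either all its marks on the sets $G/H_a$ vanish, or it is conjugate to a proper subgroup of some $H_a$. In the second case it does not map onto $D$, and (\ref{eq agree}) applies. This proves iii).
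\end{proof}

\subsection{Pairs of stabilizers}
For groups $L$ and $H$, let $s_L(H)$ be the number of subgroups of $H$ isomorphic to $L$. Sorting homomorphisms by their kernels gives
\[ |\Hom(L,H)| = \sum_{N \trianglelefteq L} |\Aut(L/N)| \cdot s_{L/N}(H). \]
By induction on $|L|$, the following two conditions on $H$ and $H'$ are therefore equivalent:
\begin{enumerate}
\item[($\ast$)] $s_L(H) = s_L(H')$ for all hypo-elementary groups $L$.
\item[($\ast\ast$)] $|\Hom(L,H)| = |\Hom(L,H')|$ for all hypo-elementary groups $L$.
\end{enumerate}
They imply $|H| = |H'|$, because the order of a group is determined by the numbers of its cyclic subgroups of each order.

\begin{lemma} \label{lemma square}
Let $M$ and $M'$ be permutation lattices of the symmetric group $\Sigma_n$. Put $E = \End_{\Z\Sigma_n}(M)$ and $A = \Q \otimes E$, and suppose that $M' \cong \alpha M$ with $\alpha \in J(A)$. Then $A$ is a product of matrix algebras over $\Q$, and
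\[ \alpha^2 \equiv au \mod J^1(A) \]
for some $a \in A^\times$ and $u \in \widehat{E}^\times$.
\end{lemma}

\begin{proof}
The simple $\Q\Sigma_n$-modules are absolutely simple, which gives the first claim. Equip $M$ with the invariant form for which the permutation basis is orthonormal, and let $x \mapsto x^*$ be the adjoint involution of $A$. The simple $\Q\Sigma_n$-modules are self-dual, so the isotypic components of $\Q \otimes M$ are mutually orthogonal. Hence the involution preserves each simple factor of $A$. A linear anti-automorphism of a matrix algebra preserves determinants, so $\alpha^* \equiv \alpha$ modulo $J^1(A)$.

The lattice $M$ is its own dual with respect to the form, so the dual of $\alpha M$ is $(\alpha^*)^{-1}M$. On the other hand, the permutation lattice $M'$ is isomorphic to its dual. Thus $a(\alpha^*)^{-1}M = \alpha M$ for some $a \in A^\times$. The idele $u = \alpha^* a^{-1} \alpha$ then fixes $M$, so it lies in $\widehat{E}^\times$. Modulo $J^1(A)$ we have $au \equiv \alpha^*\alpha \equiv \alpha^2$.
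\end{proof}

We can now prove Theorem~\ref{Thm E}, with an explicit ambient group. The first step of the proof is the familiar embedding criterion for local equivalence, cf.~\cite{GW}.

\begin{thm} \label{thm pairs}
Let $H$ and $H'$ be finite groups.
\begin{enumerate}[i)]
\item Suppose that $(\ast)$ holds. Put $n = |H|$ and embed both groups in $\Sigma_n$ by their regular representations. Then $H \times H$ and $H' \times H'$ are integrally equivalent in $\Sigma_n \wr C_2$.
\item If $H^k$ and $(H')^k$ embed in a finite group as integrally equivalent subgroups for some $k \geq 1$, then $(\ast)$ holds.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{i):} All subgroups of $H$ and $H'$ act freely on the $n$ letters, and two subgroups of $\Sigma_n$ that act freely are conjugate if and only if they are isomorphic. By (\ref{eq marks}) and ($\ast$), the sets $\Sigma_n/H$ and $\Sigma_n/H'$ have the same marks at hypo-elementary subgroups. So $H$ and $H'$ are locally equivalent.

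Apply Section~\ref{subsection:words} with $G = \Sigma_n$, $D = 1$, $k = 2$ and $M = \Z[\Sigma_n/H]$, and write $\Z[\Sigma_n/H'] \cong \alpha M$. By Lemma~\ref{lemma action}, the two lattices to be compared are $\tM$ and $(\alpha \otimes \alpha)\tM$. By Lemma~\ref{lemma action} and Lemma~\ref{lemma square},
\[ \alpha \otimes \alpha \equiv \iota(\alpha^2) \equiv \iota(a)\,\iota(u) \mod J^1(B), \]
with $\iota(a) \in B^\times$ and $\iota(u) \in \widehat{\Lambda}^\times$. Lemma~\ref{lemma eichler}~ii) and Lemma~\ref{lemma approximation} now give $(\alpha \otimes \alpha)\tM \cong \tM$.

\emph{ii):} By Theorem~\ref{thm conlon} and (\ref{eq marks}), the two subgroups contain equally many members of each conjugacy class of hypo-elementary subgroups of the ambient group. So ($\ast$), and hence ($\ast\ast$), holds for $H^k$ and $(H')^k$. Since $|\Hom(L,H^k)| = |\Hom(L,H)|^k$, condition ($\ast\ast$) holds for $H$ and $H'$.
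\end{proof}

\section{Examples} \label{section:examples}

\subsection{The dihedral group of order $12$}
All groups of order less than $12$ are hypo-elementary. The group $D = \Sigma_3 \times C_2$ is not, so it is a smallest possible stabilizer. It has four conjugacy classes of maximal subgroups, three of index $2$ and one of index $3$. For $r = 3$, the construction of Proposition~\ref{prop local} gives
\[ |V_0| = (2^3 \cdot 3^2)^3, \qquad |U| = 3^3. \]
We get three locally equivalent complements $D_0, D_1, D_2$ of index $2^9 3^9$ in $G_0$. Theorem~\ref{thm words} applies with $k = 3$ to the words $(0,1,2)$ and $(0,2,1)$. It yields two non-conjugate, integrally equivalent dihedral subgroups of order $12$ in a solvable group of order $2^{29}3^{29}$. We have not tried to minimize the index.

\subsection{Two groups of order $48$}
Non-isomorphic, locally equivalent subgroups of order $48$ were found by Sutherland \cite{Sut}. We verify ($\ast\ast$) by hand for a pair of this order. Let
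\[ T = \langle x,y \mid x^4 = y^4 = 1, \ yxy^{-1} = x^{-1} \rangle, \qquad T_1 = \langle x,y^2 \rangle, \qquad T_2 = \langle x^2,y \rangle. \]
Both $T_i$ are isomorphic to $C_4 \times C_2$. Let $\chi_i \colon T \to \{\pm 1\}$ have kernel $T_i$, and put $H_i = \F_3 \rtimes_{\chi_i} T$. The squares in $T_1$ generate the commutator subgroup $\langle x^2 \rangle$ of $T$, whereas those in $T_2$ generate $\langle y^2 \rangle$. So no automorphism of $T$ maps $T_1$ to $T_2$, and $H_1 \not\cong H_2$.

Let $L$ be hypo-elementary. For a non-trivial character $\lambda \colon L \to \{\pm 1\}$, the number $z(L)$ of cocycles of $L$ with values in the twisted module $\F_3(\lambda)$ does not depend on $\lambda$. Indeed, if $L$ is cyclic modulo an odd prime, there is at most one such $\lambda$. If $L$ is cyclic modulo $2$, then its normal Sylow $2$-subgroup has no non-zero fixed vector in $\F_3(\lambda)$, so $H^1(L,\F_3(\lambda)) = 0$ and $z(L) = 3$. Sorting homomorphisms $L \to H_i$ by their composite with $H_i \to T$, we find
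\[ |\Hom(L,H_i)| = |\Hom(L,T_i)| \cdot |\Hom(L,\F_3)| + \big( |\Hom(L,T)| - |\Hom(L,T_i)| \big) z(L), \]
where the last term is zero if there is no non-trivial $\lambda$. This is independent of $i$. By Theorem~\ref{thm pairs}, the groups $H_1 \times H_1$ and $H_2 \times H_2$ are integrally equivalent in $\Sigma_{48} \wr C_2$. They are not isomorphic, by the Krull--Remak--Schmidt theorem.

\section{Applications} \label{section:applications}

\subsection{Number fields}
If $K$ and $K'$ are integrally equivalent, then the Weil restrictions to $\Q$ of their multiplicative groups are isomorphic tori. In particular, their idele groups and idele class groups are isomorphic \cite{Pra}. Every finite solvable group is a Galois group over $\Q$, by Shafarevich's theorem \cite[Thm.~9.6.1]{NSW}. Corollary~\ref{cor solvable} therefore provides non-isomorphic fields of this kind inside solvable extensions of odd degree. The next result describes the local behavior.

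\begin{cor} \label{cor fields}
Let $F/\Q_p$ be a finite Galois extension with group $D$.
\begin{enumerate}[i)]
\item Suppose that $D$ is hypo-elementary. If $K$ and $K'$ are integrally equivalent subfields of a finite Galois extension of $\Q$ with completion $F$ at $p$, then $\Q_p \otimes K \cong \Q_p \otimes K'$.
\item Suppose that $D$ is not hypo-elementary. Then some finite Galois extension of $\Q$ with completion $F$ at $p$ has integrally equivalent subfields $K$ and $K'$ such that $\Q_p$ is a completion of $K$ but not of $K'$.
\end{enumerate}
\end{cor}

\begin{proof}
If $K$ is the fixed field of $H$ in a Galois extension with group $G$, then the \'etale algebra $\Q_p \otimes K$ corresponds to the restriction of $G/H$ to a decomposition group at $p$. Its factors $\Q_p$ correspond to the fixed points. In case i), all subgroups of $D$ are hypo-elementary. So $G/H$ and $G/H'$ have the same marks at all of them and are isomorphic as $D$-sets.

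For ii), take a non-trivial integral triple $(G,H,H')$ with $H \cong D$. Let $\Omega$ be the disjoint union of $G/H$ and a free $G$-orbit, and let $n = |\Omega|$. The action on $\Omega$ embeds $G$ in $\Sigma_n$, where $H$ and $H'$ remain integrally equivalent. They are not conjugate in $\Sigma_n$, since $H$ has a fixed point in $\Omega$ and $H'$ has none.

Let the absolute Galois group of $\Q_p$ act on $\Omega$ through $\mathrm{Gal}(F/\Q_p) \cong H$. This defines an \'etale $\Q_p$-algebra of degree $n$. At three further primes, choose unramified \'etale algebras whose factors have degrees $(n)$, $(n-1,1)$ and $(2,1,\dots,1)$. Each of the four algebras is generated by one element. By Krasner's lemma and weak approximation, there is a separable monic polynomial $f \in \Q[x]$ of degree $n$ such that $\Q[x]/(f)$ has these four completions.

The Galois group of $f$ contains an $n$-cycle, an $(n-1)$-cycle and a transposition, so it is $\Sigma_n$. Its decomposition groups at $p$ are the conjugates of $H$, and the splitting field has completion $F$. Let $K$ and $K'$ be the fixed fields of $H$ and $H'$. Then $H$ has a fixed point in $\Sigma_n/H$ and none in $\Sigma_n/H'$, as required.
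\end{proof}

The field $\Q_7$ contains the sixth roots of unity. So the compositum of $\Q_7(\sqrt[6]{7})$ with the unramified extension of degree $6$ has Galois group $C_6 \times C_6$, which is not hypo-elementary. Corollary~\ref{Cor F} follows.

\subsection{Dress's idempotents}
Dress \cite{Dre} showed that the primitive idempotents $e_L \in A(G)$ correspond to the conjugacy classes of perfect subgroups $L \leq G$. The mark of $e_L$ at $Q \leq G$ is one if the last term $Q^{(\infty)}$ of the derived series of $Q$ is conjugate to $L$, and zero otherwise. The summand $e_1A(-)$ is the only one that inherits all norms \cite{Boe}. Sutherland \cite{Sut} calls $H$ and $H'$ \emph{solvably equivalent} if $G/H$ and $G/H'$ have the same marks at all solvable subgroups. This says that the two sets have the same image in $e_1A(G)$. Scott's triple has this property, but it is not forced by integral equivalence.

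\begin{cor} \label{cor dress}
For every finite perfect group $L$, including the trivial one, there is an integral Gassmann triple $(G,H,H')$ with $L \leq G$ such that $[G/H]-[G/H']$ is a non-zero element of $e_LA(G)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm main} with $n = 2$ and $D = L \times C_6 \times C_6$, and identify $L$ with $H_1^{(\infty)}$. As $L$ is a proper subgroup of $H_1$, part iii) shows that it is conjugate to a subgroup of $H_2$. That subgroup is perfect of order $|L|$, so it equals $H_2^{(\infty)}$. By ii) and iii), the element $[G/H_1]-[G/H_2]$ is non-zero, and its marks vanish away from the conjugates of $H_1$ and $H_2$. At these subgroups the mark of $e_L$ is one.
\end{proof}

\begin{thebibliography}{AKMS19}

\bibitem[AKMS19]{AKMS}
D.~Arapura, J.~Katz, D.~B. McReynolds, and P.~Solapurkar.
Integral Gassman equivalence of algebraic and hyperbolic manifolds.
\emph{Math. Z.}, 291:179--194, 2019.

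\bibitem[B\"oh19]{Boe}
B.~B\"ohme.
Multiplicativity of the idempotent splittings of the Burnside ring and the $G$-sphere spectrum.
\emph{Adv. Math.}, 347:904--939, 2019.

\bibitem[Con68]{Con}
S.~B. Conlon.
Decompositions induced from the Burnside algebra.
\emph{J. Algebra}, 10:102--122, 1968.

\bibitem[CR87]{CR}
C.~W. Curtis and I.~Reiner.
\emph{Methods of representation theory, Vol.~II}.
Wiley, New York, 1987.

\bibitem[Dre69]{Dre}
A.~Dress.
A characterisation of solvable groups.
\emph{Math. Z.}, 110:213--217, 1969.

\bibitem[Eic38]{Eic}
M.~Eichler.
Allgemeine Kongruenzklasseneinteilungen der Ideale einfacher Algebren \"uber algebraischen Zahlk\"orpern und ihre $L$-Reihen.
\emph{J. Reine Angew. Math.}, 179:227--251, 1938.

\bibitem[GW93]{GW}
R.~M. Guralnick and A.~Weiss.
Transitive permutation lattices in the same genus and embeddings of groups.
In \emph{Linear algebraic groups and their representations}, Contemp. Math. 153. Amer. Math. Soc., 1993.

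\bibitem[Jac68]{Jac}
H.~Jacobinski.
Genera and decompositions of lattices over orders.
\emph{Acta Math.}, 121:1--29, 1968.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\emph{Cohomology of number fields}.
Second edition, Springer, Berlin, 2008.

\bibitem[Oda14]{Oda}
F.~Oda.
On multiplicative induction.
\emph{RIMS Kokyuroku}, 1872:151--157, 2014.

\bibitem[Per77]{Per}
R.~Perlis.
On the equation $\zeta_K(s) = \zeta_{K'}(s)$.
\emph{J. Number Theory}, 9:342--360, 1977.

\bibitem[PR94]{PR}
V.~Platonov and A.~Rapinchuk.
\emph{Algebraic groups and number theory}.
Academic Press, Boston, 1994.

\bibitem[Pra17]{Pra}
D.~Prasad.
A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians.
\emph{Adv. Math.}, 312:198--208, 2017.

\bibitem[Sco93]{Sco}
L.~L. Scott.
Integral equivalence of permutation representations.
In \emph{Group theory (Granville, OH, 1992)}, pages 262--274. World Scientific, 1993.

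\bibitem[Sun85]{Sun}
T.~Sunada.
Riemannian coverings and isospectral manifolds.
\emph{Ann. of Math. (2)}, 121:169--186, 1985.

\bibitem[Sut21]{Sut}
A.~V. Sutherland.
Stronger arithmetic equivalence.
\emph{Discrete Analysis}, Paper No.~23, 2021.

\bibitem[Tam93]{Tam}
D.~Tambara.
On multiplicative transfer.
\emph{Comm. Algebra}, 21(4):1393--1420, 1993.

\end{thebibliography}

\end{document}
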